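\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\lo}{lo}
\DeclareMathOperator{\hi}{hi}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}

\begin{document}
\title[Random matrix ensembles as corner growth models]
{Random matrix ensembles as corner growth models: From arbitrary potentials to products of coupled matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the largest eigenvalue of an orthogonal, unitary or symplectic ensemble with an arbitrary potential has, at every matrix size, exactly the law of a last passage time. The underlying model is planar corner growth with independent, time-dependent clocks. The clocks are explicit and do not depend on the matrix size. In the unitary case they are logarithms of norms of orthogonal polynomials. A nonlinear version of the Robinson--Schensted--Knuth correspondence produces the entire spectrum from the same environment. The result also holds for every biorthogonal ensemble built from two extended complete Chebyshev systems. In particular it applies to the product of two coupled, correlated Gaussian matrices studied by Akemann, Checinski, Liu and Strahov. The gap probabilities of their three hard edge kernels are limit laws of passage times, which answers their question about a relation to directed percolation.
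\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and Main Results}

Random matrices and directed percolation are linked by a number of exact identities. Johansson \cite{J} found that the largest eigenvalue of a complex Wishart matrix is distributed as a last passage time with exponential weights. There are counterparts for the Gaussian unitary ensemble \cite{Bar}, for the orthogonal and symplectic Laguerre ensembles \cite{BR,Baik}, and for correlated and generalised Wishart matrices \cite{BBP,BP,DW}. Further ones concern ensembles of Jacobi and Muttalib--Borodin type \cite{FR05,AMW,BO} and products of independent matrices \cite{BGS,BS}. All of these involve special weights, and they can be obtained as limits of Schur measures or of their symmetrised versions.

Is the link to percolation a property of these special weights only? Akemann, Checinski, Liu and Strahov \cite{ACLS} met this question for the product of two coupled Gaussian matrices with correlated entries. They found deformed Bessel and Meijer $G$-kernels at the hard edge, and a kernel interpolating between them, and left open whether such kernels are related to directed percolation. The question is just as natural for a single Hermitian matrix with a quartic potential. Its largest eigenvalue has Tracy--Widom fluctuations \cite{DG}, but to our knowledge no growth model has been attached to it.

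We show that no special weight is needed. Each of these ensembles is a corner growth model, provided that every cell is allowed to run on its own clock.

Let us describe the model. Fix an open interval $J=(s_-,s_+)$, possibly unbounded. A \emph{weight} is a Borel measure on $J$ that has no atoms, is finite on compact sets, and is positive on every open subinterval. A \emph{clock} is a continuous, strictly increasing function $H:J\to\mathbb R$ with $H(s)\to\infty$ as $s\uparrow s_+$. We write $H(s_-)$ for its limit at the left endpoint. Growth takes place on a \emph{board}, which is a rectangle or a triangle,
\[
R_{A,B}=\{1,\dots,A\}\times\{1,\dots,B\},\qquad S_n=\{(a,b):1\le b\le a\le n\}.
\]
The cell $v=(a,b)$ has the \emph{colour} $c(v)=a-b$. A third board $S_n'$ is the triangle $S_n$ with its diagonal recoloured: $(a,a)$ has colour $0^+$ for odd $a$ and $0^-$ for even $a$.

Cells are labelled from the corner at which the growth \emph{ends}. Thus $(a',b')\preceq(a,b)$ means $a'\ge a$ and $b'\ge b$. The \emph{predecessors} of $(a,b)$ are those of the cells $(a+1,b)$, $(a,b+1)$ that lie in the board, and $(a,b)$ is their \emph{successor}. The first cell is $o=(A,B)$ or $o=(n,n)$, and the last one is $(1,1)$.

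Give each cell $v$ a clock $H_v$, with $H_v(s_-)$ finite if $c(v)=c(o)$. Let $E=(E_v)$ be independent exponential variables of mean one. The \emph{passage times} are
\begin{equation}\label{growth}
\cL(v)=\Phi_v\Big(\max_{u\text{ predecessor of }v}\cL(u)\Big),\qquad
\Phi_v(s)=H_v^{-1}\big(H_v(s)+E_v\big),
\end{equation}
where the empty maximum is $s_-$. In words, once its predecessors are filled, the cell $v$ is filled at rate $dH_v(s)$, independently of all other cells. The maps $\Phi_v$ are increasing, so
\begin{equation}\label{paths}
\cL(1,1)=\max_{o=u_1,u_2,\dots,u_k=(1,1)}\ \Phi_{u_k}\circ\dots\circ\Phi_{u_1}(s_-),
\end{equation}
with the maximum over directed paths. Linear clocks give exponential last passage percolation. Additive constants in the clocks play no role.

To obtain a whole spectrum we build an array $T$ from the same variables $E_v$. For a cell $u$, let $\lo(u)$ be the largest entry among its predecessors, with $\lo(o)=s_-$, and let $\hi(u)$ be the smallest entry among its successors. Add the cells one at a time, in any fixed order compatible with $\preceq$. When $v$ is added, set $T(v)=\Phi_v(\lo(v))$. At the same time, replace the entry $T(u)$ of each earlier cell $u$ of the same colour by the number $T'(u)$ with
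\begin{equation}\label{toggle}
H_v(T'(u))+H_v(T(u))=H_v(\lo(u))+H_v(\hi(u)).
\end{equation}
We denote the final array by $\cR(E)$. We will see that $\cR$ is a bijection from positive arrays onto arrays with entries in $J$ that increase strictly along $\prec$, and that $\cR(E)$ agrees with $\cL$ at the cells $(a,1)$ and $(1,b)$. For linear clocks on a rectangle, $\cR$ is the Robinson--Schensted--Knuth (RSK) correspondence in the form given by Pak \cite{Pak}, see also \cite{Hop}.

Our first result concerns biorthogonal ensembles \cite{Bor}. Smooth functions $\varphi_1,\dots,\varphi_N$ on $J$ form an \emph{extended complete Chebyshev} (ECT) system if none of the Wronskians $\cW_a[\varphi]=\det[\varphi_k^{(j-1)}]_{j,k=1}^a$, $1\le a\le N$, has a zero. We put $\cW_0=1$.

\begin{thm}[Biorthogonal ensembles]\label{ThmBi}
Let $\omega$ be a weight, and let $(\varphi_k)_{k=1}^N$ and $(\psi_j)_{j=1}^N$ be ECT systems with $\varphi_k\psi_j\in L^1(\omega)$. Put $A_{kj}(s)=\int_s^{s_+}\varphi_k\psi_j\,d\omega$. For $0\le b\le a\le N$ let
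\begin{equation}\label{Zab}
Z_{a,b}(s)=\left|\frac{\det\big[\varphi_k(s),\varphi_k'(s),\dots,\varphi_k^{(a-b-1)}(s),A_{k1}(s),\dots,A_{kb}(s)\big]_{k=1}^a}{\cW_{a-b}[\varphi](s)}\right|,
\end{equation}
and for $a<b$ exchange the roles of the two systems. Then
\begin{equation}\label{Hab}
H_{a,b}(s)=\log\frac{Z_{a-1,b-1}(s)}{Z_{a,b}(s)},\qquad 1\le a,b\le N,
\end{equation}
are clocks on $R_{N,N}$. The diagonal entries $x_1>\dots>x_N$ of $\cR(E)$ have the law
\begin{equation}\label{biens}
\frac1Z\det[\varphi_k(x_i)]_{i,k=1}^N\det[\psi_j(x_i)]_{i,j=1}^N\prod_{i=1}^N\omega(dx_i),
\end{equation}
and $x_1=\cL(1,1)$.
\end{thm}

The determinant in \eqref{Zab} has $a-b$ columns of derivatives, and $Z_{a,0}=Z_{0,b}=1$. For $\varphi_k=e^{-q_kx}$, $\psi_j=e^{-\sigma_jx}$ and $\omega=dx$ on $(0,\infty)$ we get $H_{a,b}(s)=(q_a+\sigma_b)s$. This is the identity of Borodin and P\'ech\'e \cite{BP}. The choices $(x^{k-1},e^{a_jx})$ with distinct $a_j$, and $(x^{k-1},x^{\theta(j-1)})$ with $\theta>0$, cover the external source model and the Muttalib--Borodin ensemble with arbitrary potentials. Products of any number of Gaussian factors are treated in Remark \ref{longer}.

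The next result covers all three classical symmetry classes. Let $\Delta_N$ denote the Vandermonde determinant.

\begin{thm}[Invariant ensembles]\label{ThmInv}
Let $\omega$ be a weight with finite moments, and consider the law
\begin{equation}\label{inv}
\frac1Z\,|\Delta_N(x_1,\dots,x_N)|^\beta\prod_{i=1}^N\omega(dx_i),\qquad x_1>\dots>x_N .
\end{equation}
\begin{itemize}
\item[a)] For $\beta=2$ it is the law of the diagonal of $\cR(E)$ on $R_{N,N}$, with the clocks
\begin{equation}\label{OPclock}
H_{a,b}(s)=-\log\ \min_{p}\int_s^{s_+}p(x)^2\,(x-s)^{|a-b|}\,\omega(dx).
\end{equation}
The minimum is over real monic polynomials of degree $\min(a,b)-1$. Moreover, $(\cL(a,1))_{a=1}^N$ has the joint law of the largest eigenvalues of the nested principal submatrices, of sizes $N,\dots,1$, of the corresponding unitarily invariant matrix.
\item[b)] For $\beta=1$ it is the law of the diagonal of $\cR(E)$ on $S_N$. The clocks are given by the recursion \eqref{rec} below, with $\omega_0=\omega$ and Lebesgue measure for all other colours.
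\item[c)] For $\beta=4$ it is the law of the entries of colour $0^+$ of $\cR(E)$ on $S'_{2N-1}$. The clocks are given by \eqref{rec}, with $\omega_{0^+}=\omega$ and Lebesgue measure for all other colours.
\end{itemize}
In each case $x_1=\cL(1,1)$, and the clock of a given cell does not depend on $N$.
\end{thm}

For $\omega=e^{-x}dx$ on $(0,\infty)$ all clocks in a) and c) equal $s$. For $\omega=e^{-x/2}dx$ the clocks in b) equal $s/2$ on the diagonal and $s$ elsewhere. These are the known identities for Laguerre ensembles \cite{J,BR,Baik}.

Any single random variable can of course be turned into a passage time by a change of time. Theorem \ref{ThmInv} says more: one array of clocks serves every $N$, and it yields all eigenvalues jointly. Also, the clocks \eqref{OPclock} are not built from the law of $x_1$. They are built from integrals over configurations with \emph{all} points above $s$.

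Read in the other direction, the theorem gives growth models with known fluctuations. Let $\omega=e^{-V}dx$, where $V$ is any polynomial of positive even degree with positive leading coefficient. By \cite[Corollary 1.3]{DG}, an affine rescaling of $x_1$, and hence of $\cL(1,1)$, converges to the Tracy--Widom law of index $\beta$ (along even $N$ if $\beta=1$).

We now turn to the ensemble of \cite{ACLS}. Let $M=N+\nu$, with integers $\nu,\kappa\ge0$. The complex matrices $G$ of size $(N+\kappa)\times M$ and $X$ of size $M\times N$ have a joint density proportional to
\begin{equation}\label{GX}
\exp\big[-\alpha\Tr(GG^*)+\Tr(\Omega GX+X^*G^*\Omega^*)-\Tr(QXX^*)\big].
\end{equation}
Here $\alpha>0$, the matrix $\Omega$ has squared singular values $\delta_1,\dots,\delta_N\ge0$, the Hermitian matrix $Q$ has eigenvalues $q_1,\dots,q_M$, and $\alpha q_i>\delta_j$ for all $i,j$. Put
\begin{equation}\label{fg}
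f(q,y)=2\Big(\frac q{\alpha y}\Big)^{\kappa/2}K_\kappa(2\sqrt{\alpha qy}),\qquad
g(\delta,y)=\Big(\frac y\delta\Big)^{\kappa/2}I_\kappa(2\sqrt{\delta y}).
\end{equation}
Let $\varphi_k(y)$ be the divided difference of $f(\cdot,y)$ at $q_1,\dots,q_{\nu+k}$, and let $\psi_j(y)$ be that of $g(\cdot,y)$ at $\delta_1,\dots,\delta_j$.

To reach the hard edge we let time run downwards from $\infty$ to $0$. This \emph{descending} model is the image of the one above under $s\mapsto-s$. Its clocks are decreasing, and maxima and minima are exchanged.

\begin{thm}[Product of two correlated coupled matrices]\label{ThmGX}
Define clocks on $R_{N,N}$ by \eqref{Zab} and \eqref{Hab}, with these $\varphi_k,\psi_j$ and with $A_{kj}(s)=\int_0^s\varphi_k\psi_j\,dy$. In the descending model the diagonal of $\cR(E)$ has the law of the squared singular values of $GX$. In particular, the smallest of them has the law of the passage time $\cL(1,1)$.
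\end{thm}

For the large-$N$ limit we use the setting of \cite[Theorem 1.4]{ACLS}. Let $\mu=\mu(N)\in(0,1]$ and $\alpha=(1+\mu)/(2\mu)$. Fix $\nu,\kappa,n,m$, and set $\delta_l=(1-\mu)^2/(4\mu^2)$ for $l>n$ and $q_j=\alpha$ for $j>m$. The finite rank perturbations are described by
\begin{equation}\label{pitheta}
\pi_l=\lambda-\mu\delta_l\quad(l\le n),\qquad \theta_j=\lambda-\mu\alpha q_j\quad(j\le m),\qquad \lambda=\frac{(1+\mu)^2}{4\mu}.
\end{equation}
We assume that $\pi_l/N$ and $\theta_j/N$ converge, to limits in the ranges allowed there. The three regimes are (I) $\mu N\to\infty$, (II) $\mu N\to\tau/4>0$ and (III) $\mu N\to0$. Put $\epsilon_N=\mu/N$ in (I), and $\epsilon_N=1/(4N^2)$ in (II) and (III).

Let $K_N$ be the correlation kernel of the squared singular values. The cited theorem states that $\epsilon_NK_N(\epsilon_Nx,\epsilon_Ny)$ converges, after a conjugation and uniformly on compact subsets of $(0,\infty)^2$, to a kernel $\mathbb K$. In the notation of \cite{ACLS}, $\mathbb K(x,y)$ is, respectively,
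\[
\mathbb K_{\rm I}^{(m)}(x,y),\qquad \mathbb K_{\rm II}^{(n,m)}(x,y;\tau),\qquad \tfrac12(xy)^{-1/4}\,\mathbb K_{\rm III}^{(n,m)}(\sqrt x,\sqrt y).
\]
These are the perturbed Meijer $G$-kernel, the interpolating kernel and the perturbed Bessel kernel.

\begin{thm}[Hard edge limits of the passage time]\label{ThmHard}
In each of the three regimes, the passage time of Theorem \ref{ThmGX} satisfies, for every $s>0$,
\[
\lim_{N\to\infty}\mathbb P\big(\cL(1,1)>\epsilon_Ns\big)=\det(1-\mathbb K)_{(0,s)}:=\lim_{r\downarrow0}\det(1-\mathbb K)_{L^2(r,s)} .
\]
\end{thm}

Let us compare our method with earlier work. Reflections such as \eqref{toggle} with linear clocks, called toggles, are standard \cite{Pak,Hop}; for triangular and more general boards see \cite{NVW}. The representation of an ECT system by iterated integrals is classical \cite{KS}. The new step is Lemma \ref{step}. It shows that a toggle performed in a suitable clock preserves the product form of the measure for \emph{arbitrary} weights, and it says how the weights change. The closest idea known to us is discrete. It is Propp's domino shuffling with arbitrary edge weights \cite{Pro}, which Assiotis \cite{Ass} related to inhomogeneous push-block dynamics.

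The scope of the results should be kept in mind. For general weights the paths in \eqref{paths} compose independent monotone maps, and we do not claim a representation by sums of independent weights. The limit kernels in Theorem \ref{ThmHard} are taken from \cite{ACLS}, and we do not construct an environment at $N=\infty$.

In Section \ref{SecJPD} we compute the law of $\cR(E)$ on all three boards. In Section \ref{SecClocks} we specialise to the ensembles above and prove Theorems \ref{ThmBi}--\ref{ThmGX}. Section \ref{SecLimit} contains the proof of Theorem \ref{ThmHard}.

\section{Joint Probability Densities}\label{SecJPD}

We first record the combinatorial property that the three boards share. We then treat the addition of one cell, and finally the whole array.

\subsection{Neighbouring colours}

For colours $c,c'$ define $\gamma(c,c')$ as follows. We set $\gamma(c,c)=-2$. We set $\gamma(c,c')=1$ if the colours differ by one, where $0^\pm$ count as $0$. The only exception is $\gamma(0,1)=2$ on the board $S_n$. All remaining values are zero.

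Two cells whose values of $a-b$ differ by at most one are comparable. Hence
\begin{equation}\label{comp}
\gamma(c(u),c(v))\ne0\quad\Longrightarrow\quad u\preceq v\ \text{ or }\ v\preceq u .
\end{equation}
A cell and its successor always have different colours.

\begin{lem}\label{list}
Let $v=v_0\succ v_1\succ\dots\succ v_p$ be the cells $u\preceq v$ of colour $c=c(v)$. All successors of $v_1,\dots,v_p$ precede $v$. The list
\begin{equation}\label{thelist}
\lo(v_0),\dots,\lo(v_p),\ \hi(v_1),\dots,\hi(v_p)
\end{equation}
consists of the entries $T(u)$ with $u\prec v$ and $c(u)\ne c$, each repeated $\gamma(c,c(u))$ times, together with one copy of $s_-$ if $c=c(o)$.
\end{lem}

\begin{proof}
Suppose that $v=(a,b)$ lies in a rectangle, or off the diagonal of a triangle. Then $v_i=(a+i,b+i)$. For $i<p$ the cell $v_i$ has two predecessors, and they are the two successors of $v_{i+1}$. So $\lo(v_i)$ and $\hi(v_{i+1})$ are the larger and the smaller of these two entries. The cell $v_p$ has exactly one predecessor, unless $v_p=o$. The predecessors of $v_0,\dots,v_p$ are exactly the cells $u\prec v$ of a neighbouring colour, and each occurs once.

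If $v=(a,a)$ in $S_n$, then $\lo(v_i)=\hi(v_{i+1})=T(a+i+1,a+i)$ for $i<p$, and $v_p=o$. Each entry of colour $1$ preceding $v$ occurs twice.

If $v=(a,a)$ in $S_n'$, then $v_i=(a+2i,a+2i)$. Here $\hi(v_i)=T(a+2i,a+2i-1)$, and $\lo(v_i)=T(a+2i+1,a+2i)$ unless $v_i=o$. Each $T(j+1,j)$ with $a\le j<n$ occurs once.
\end{proof}

A set $D$ of cells is an \emph{ideal} if it contains the predecessors of all its cells. An array on $D$ is \emph{increasing} if its entries lie in $J$ and increase strictly from each cell to its successors in $D$.

Suppose that $D$ and $D\cup\{v\}$ are ideals and $v\notin D$. Fix the entries of colours other than $c(v)$. The only constraints on the remaining entries are $\lo(v_i)<T(v_i)<\hi(v_i)$ for $i\ge1$, and $T(v)>\lo(v)$. The map \eqref{toggle} is an involution of each interval $(\lo(v_i),\hi(v_i))$. So adding $v$ is a bijection from pairs (increasing array on $D$, number $E_v>0$) onto increasing arrays on $D\cup\{v\}$. Hence $\cR$ is a bijection.

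When $v$ is added, the entry of a predecessor $u$ has not yet been changed. Otherwise a cell $u'\succ u$ of the colour of $u$ would already be present, and \eqref{comp} would give $u\prec u'\prec v$, which is impossible. By induction, $T(v)=\cL(v)$ at the moment when $v$ is added. The cells $(a,1)$ and $(1,b)$ are the last of their colours, so they keep this value.

\subsection{Adding one cell}

Let $\boldsymbol\omega=(\omega_c)$ assign a weight to each colour. For an ideal $D$ define the measure
\begin{equation}\label{M}
\cM_D^{\boldsymbol\omega}(dT)=\mathbf 1\{T\text{ is increasing}\}\prod_{u\in D}\omega_{c(u)}(dT(u)).
\end{equation}
For $D=\emptyset$ this is a unit mass.

\begin{lem}\label{step}
Let $D$ and $D'=D\cup\{v\}$ be ideals with $v\notin D$, and put $c=c(v)$. Suppose that $\cM_{D'}^{\boldsymbol\omega}$ is finite. Then
\[
H(s)=-\log\omega_c\big((s,s_+)\big)
\]
is a clock, and $H(s_-)$ is finite if $c=c(o)$. Define new weights by
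\begin{equation}\label{mutate}
\tilde\omega_{c'}(dx)=e^{-\gamma(c,c')H(x)}\,\omega_{c'}(dx)\qquad\text{for all colours }c'.
\end{equation}
Put $C=e^{-H(s_-)}$ if $c=c(o)$, and $C=1$ otherwise. Then adding $v$ with the clock $H$ maps the measure $C\,\cM_D^{\tilde{\boldsymbol\omega}}\otimes e^{-E_v}dE_v$ to $\cM_{D'}^{\boldsymbol\omega}$.
\end{lem}

\begin{proof}
Fix $s\in J$. Increasing arrays on $D$ with all entries below $s$ form a set of positive measure. Each of them can be extended by any value $T(v)>s$. Thus $\omega_c((s,s_+))<\infty$. In the same way, placing all entries except $T(o)$ above $s$ shows that $\omega_{c(o)}((s_-,s))<\infty$. Since $\omega_c$ is a weight, the assertions about $H$ follow.

In the coordinate $h=H(x)$, the measure $\omega_c$ becomes $e^{-h}dh$, and $\tilde\omega_c$ becomes $e^{h}dh$. Fix all entries of colours other than $c$. With $v_0,\dots,v_p$ as in Lemma \ref{list}, put $\ell_i=H(\lo(v_i))$ and $r_i=H(\hi(v_i))$. Let $h_i$ and $h_i'$ be the values of $H(T(v_i))$ before and after the step. The step is
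\[
h_0'=\ell_0+E_v,\qquad h_i'=\ell_i+r_i-h_i\quad(1\le i\le p).
\]
It maps $(0,\infty)\times\prod_{i\ge1}(\ell_i,r_i)$ onto $(\ell_0,\infty)\times\prod_{i\ge1}(\ell_i,r_i)$ and preserves Lebesgue measure. Furthermore,
\[
\prod_{i=0}^pe^{-h_i'}=e^{-E_v}\,\prod_{i=1}^pe^{h_i}\ \exp\Big[-\sum_{i=0}^p\ell_i-\sum_{i=1}^pr_i\Big].
\]
By Lemma \ref{list} and \eqref{comp}, the last exponential equals
\[
C\prod_{u\in D,\ c(u)\ne c}e^{-\gamma(c,c(u))H(T(u))}.
\]
This product turns the weights $\omega_{c(u)}$ of the fixed entries into $\tilde\omega_{c(u)}$, which proves the lemma.
\end{proof}

\subsection{The law of the whole array}

\begin{prop}\label{PropMain}
Let $P$ be a board, and suppose that $\cM_P^{\boldsymbol\omega}$ has finite mass $Z$. Starting from the cell $(1,1)$, the recursion
\begin{equation}\label{rec}
e^{-H_v(s)}=\int_s^{s_+}\exp\Big[-\sum_{u\succ v}\gamma(c(u),c(v))H_u(x)\Big]\,\omega_{c(v)}(dx)
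\end{equation}
defines clocks on $P$. With these clocks $\cR(E)$ has the law $\cM_P^{\boldsymbol\omega}/Z$, and
\begin{equation}\label{mass}
Z=\prod_{v:\ c(v)=c(o)}e^{-H_v(s_-)} .
\end{equation}
Up to additive constants, no other clocks give $\cR(E)$ this law.
\end{prop}

\begin{proof}
Remove the cells in the reverse of the order in which they are added, and apply Lemma \ref{step} each time. The mass stays finite, so the lemma always applies. Just before $v$ is removed, the weight of its colour is
\[
\exp\Big[-\sum_u\gamma(c(u),c(v))H_u\Big]\,\omega_{c(v)},
\]
where $u$ runs over the cells removed so far. These include all $u\succ v$ and no $u\prec v$. By \eqref{comp}, only the cells $u\succ v$ contribute. So the clock supplied by the lemma is \eqref{rec}. Composing all steps gives the law of $\cR(E)$, and multiplying the constants $C$ gives \eqref{mass}.

For uniqueness, let $(\hat H_v)$ be clocks that give the same law, and let $v$ be the last cell. The other entries do not depend on $E_v$. Given them, the event $T(v)>s$ has probability $e^{\hat H_v(\lo(v))-\hat H_v(s)}$ for $s>\lo(v)$. The same holds with $H_v$. Either $\lo(v)=s_-$, or its law has full support in $J$. Hence $\hat H_v-H_v$ is constant. The two last steps are then the same bijection, so the arrays preceding them have the same law. We conclude by induction.
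\end{proof}

The recursion \eqref{rec} for $H_v$ involves only cells $u\succ v$. It is therefore unaffected when the board is enlarged.

\section{Clocks and their Determinantal Representation}\label{SecClocks}

It remains to choose the weights so that the diagonal in \eqref{M} is the desired ensemble, and to solve \eqref{rec}.

\subsection{Clocks of a biorthogonal ensemble}

After changing the signs of some functions, we may assume that all Wronskians of both systems are positive. For $c\ge1$ put
\begin{equation}\label{weights}
w_c[\varphi]=\frac{\cW_{c+1}[\varphi]\,\cW_{c-1}[\varphi]}{\cW_c[\varphi]^2},\qquad
\omega_c=w_c[\varphi]\,dx,\qquad \omega_{-c}=w_c[\psi]\,dx,
\end{equation}
and let $\omega_0=\varphi_1\psi_1\,\omega$.

\begin{lem}\label{LemGT}
Let $1\le b\le a\le N$, $d=a-b$ and $s<x_1<\dots<x_b$. Consider increasing arrays with entries above $s$ on the cells of $R_{a,b}$ of non-negative colour, with diagonal entries $x_1,\dots,x_b$. Let $V$ be their volume with respect to the weights $\omega_c$, $c\ge1$. Then
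\begin{equation}\label{GT}
V\prod_{i=1}^b\varphi_1(x_i)=\frac{\det\big[\varphi_k(s),\dots,\varphi_k^{(d-1)}(s),\varphi_k(x_1),\dots,\varphi_k(x_b)\big]_{k=1}^a}{\cW_d[\varphi](s)} .
\end{equation}
\end{lem}

\begin{proof}
We use induction on $a$, the case $a=1$ being trivial. Multiplying all $\varphi_k$ by a positive smooth function $\chi$ leaves the $w_c$ unchanged, and multiplies both sides of \eqref{GT} by $\prod_i\chi(x_i)$. So we may assume $\varphi_1=1$. The functions $\hat\varphi_k=\varphi_{k+1}'$ then satisfy $\cW_j[\hat\varphi]=\cW_{j+1}[\varphi]$. Hence they form an ECT system, with $\hat\varphi_1=w_1[\varphi]$ and $w_c[\hat\varphi]=w_{c+1}[\varphi]$.

Let $d\ge1$ and $x_0=s$. For $i=b,\dots,1$, subtract the column $\varphi_k(x_{i-1})$ from the column $\varphi_k(x_i)$. The first row becomes $(1,0,\dots,0)$, and the right hand side of \eqref{GT} equals
\[
\int_{x_0}^{x_1}\!dy_1\cdots\int_{x_{b-1}}^{x_b}\!dy_b\
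\frac{\det\big[\hat\varphi_k(s),\dots,\hat\varphi_k^{(d-2)}(s),\hat\varphi_k(y_1),\dots,\hat\varphi_k(y_b)\big]_{k=1}^{a-1}}{\cW_{d-1}[\hat\varphi](s)} .
\]
The $y_i$ range exactly over the allowed entries of colour $1$. By the induction hypothesis for $R_{a-1,b}$, the integrand is $\prod_iw_1[\varphi](y_i)$ times the volume of the entries of colours $c\ge2$. This proves \eqref{GT}.

For $d=0$ we subtract columns only for $i=b,\dots,2$. This gives $b-1$ variables $y_i\in(x_i,x_{i+1})$, and we use the hypothesis for $R_{a-1,b-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmBi}]
Apply Lemma \ref{LemGT} with $a=b=N$ to both halves of the square. For $d=0$ the point $s$ plays no role. We find that the diagonal of $\cM^{\boldsymbol\omega}_{R_{N,N}}$ has the distribution
\[
\det[\varphi_k(x_i)]\,\det[\psi_j(x_i)]\prod_i\omega(dx_i).
\]
By Andr\'eief's formula its mass is $\det[\int\varphi_k\psi_j\,d\omega]$, which is finite. Proposition \ref{PropMain} now gives \eqref{biens}, for the clocks \eqref{rec}.

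To identify these clocks, let $a\ge b\ge1$. Consider the measure \eqref{M} on $R_{a,b}$, with $J$ replaced by $(s,s_+)$. Integrating out the positive colours gives \eqref{GT}. Integrating out the negative colours gives $\det[\psi_j(x_i)]_{i,j=1}^b/\prod_i\psi_1(x_i)$. Now integrate over the diagonal, expanding the last determinant and using multilinearity in the columns of \eqref{GT}. The total mass is exactly $Z_{a,b}(s)$ from \eqref{Zab}.

The clocks of this smaller problem are the restrictions to $(s,s_+)$ of the same functions \eqref{rec}. So \eqref{mass} yields
\[
Z_{a,b}(s)=\prod_{i=0}^{b-1}e^{-H_{a-i,b-i}(s)} .
\]
Taking quotients gives \eqref{Hab}. The case $a<b$ is symmetric.
\end{proof}

\subsection{Clocks of the invariant ensembles}

\begin{proof}[Proof of Theorem \ref{ThmInv}]
Part a) Take $\varphi_k=\psi_k=x^{k-1}/(k-1)!$. All Wronskians equal one, so $\omega_c=dx$ for $c\ne0$. The determinant in \eqref{GT} is a confluent Vandermonde determinant, equal to a constant times $\Delta_b(x)\prod_i(x_i-s)^d$. Thus, for $a\ge b$, the function $Z_{a,b}(s)$ is a constant multiple of the $b\times b$ Hankel determinant of the measure $(x-s)^{a-b}\omega(dx)$ on $(s,s_+)$. The quotient of the Hankel determinants of sizes $b$ and $b-1$ is the squared norm of the monic orthogonal polynomial of degree $b-1$. This is the minimum in \eqref{OPclock}.

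Given the diagonal, the entries of positive colour form a uniformly distributed Gelfand--Tsetlin pattern. This is also the conditional law of the spectra of the nested principal submatrices of a unitarily invariant matrix, given its spectrum \cite{Bar}. The largest entry of colour $a-1$ is $T(a,1)=\cL(a,1)$.

Part b) By Lemma \ref{LemGT} with $d=0$, the off-diagonal entries of $S_N$ have a volume proportional to $|\Delta_N(x)|$. So the diagonal of \eqref{M} is proportional to \eqref{inv} with $\beta=1$, and Proposition \ref{PropMain} applies.

Part c) In the same way, the diagonal $z_1>\dots>z_{2N-1}$ of $S'_{2N-1}$ has a density proportional to $|\Delta_{2N-1}(z)|$. The reference measure is $\omega$ for the odd-numbered variables and Lebesgue measure for the even-numbered ones. Put $x_i=z_{2i-1}$. We use the identity, cf.\ \cite{FR01},
\[
\int_{x_2}^{x_1}\!dz_2\cdots\int_{x_N}^{x_{N-1}}\!dz_{2N-2}\ |\Delta_{2N-1}(z)|={\rm const}\cdot\Delta_N(x)^4 .
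\]
To verify it, write $\Delta_N(x)^4$ as the confluent Vandermonde determinant with columns $(x_i^k)_k$ and $(kx_i^{k-1})_k$, $0\le k\le 2N-1$. Subtract consecutive columns of the first kind, expand along the row $k=0$, and write the differences as integrals. The entries of colour $0^+$ therefore have the law \eqref{inv} with $\beta=4$, and Proposition \ref{PropMain} applies again.
\end{proof}

\subsection{Clocks of the product of two correlated coupled matrices}

\begin{proof}[Proof of Theorem \ref{ThmGX}]
The functions \eqref{fg} have the representations
\[
f(q,y)=\int_0^\infty x^{-\kappa-1}e^{-qx-\alpha y/x}\,dx,\qquad
g(\delta,y)=\sum_{r\ge0}\frac{\delta^r\,y^{r+\kappa}}{r!\,(r+\kappa)!}.
\]
Hence $\varphi_k(y)=\int_0^\infty x^{-\kappa-1}e^{-\alpha y/x}e_k(x)\,dx$, where $e_k(x)$ is the divided difference of $q\mapsto e^{-qx}$ at $q_1,\dots,q_{\nu+k}$.

We first check integrability. Let $q_*=\min_iq_i$, and choose $\delta_*$ with $\max_j\delta_j<\delta_*<\alpha q_*$. Then $|e_k(x)|\le x^{\nu+k-1}e^{-q_*x}$ and $0\le\psi_j(y)\le C\,g(\delta_*,y)$. Since
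\[
\int_0^\infty x^{-\kappa-1}e^{-\alpha y/x}g(\delta_*,y)\,dy=\alpha^{-\kappa-1}e^{\delta_*x/\alpha},
\]
the products $\varphi_k\psi_j$ have an integrable majorant, locally uniformly in the parameters.

For distinct positive parameters, \cite[Corollary 1.2]{ACLS} states that the squared singular values of $GX$ have a density proportional to
\[
\det[g(\delta_j,y_l)]_{j,l=1}^N\ \det\big[1,q_i,\dots,q_i^{\nu-1},f(q_i,y_1),\dots,f(q_i,y_N)\big]_{i=1}^M .
\]
In both determinants, replace the $i$th row by the divided difference of the first $i$ rows. The first $\nu$ columns of the second determinant then vanish below row $\nu$, and their top block is unitriangular. So the density is proportional to $\det[\psi_j(y_l)]\det[\varphi_k(y_l)]$. By continuity and the majorant above, this holds for all admissible parameters.

Next we show that $(\varphi_k)$ is an ECT system. The function $e_k$ vanishes at $0$ to the exact order $\nu+k-1$. A non-trivial combination $e$ of $e_1,\dots,e_a$ is thus a non-zero solution of $\prod_{i=1}^{\nu+a}(\partial_x+q_i)e=0$. By Rolle's theorem it has at most $\nu+a-1$ real zeros, counted with multiplicity. At least $\nu$ of them lie at the origin, so at most $a-1$ are positive. Therefore $\det[e_k(x_i)]_{i,k=1}^a$ has a strict, constant sign on $0<x_1<\dots<x_a$. By Andr\'eief's formula,
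\begin{equation}\label{Wphi}
\cW_a[\varphi](y)=\int_{0<x_1<\dots<x_a}\Delta_a\Big(-\frac\alpha{x_1},\dots,-\frac\alpha{x_a}\Big)\det[e_k(x_i)]\prod_{i=1}^ax_i^{-\kappa-1}e^{-\alpha y/x_i}dx_i\ \ne0 .
\end{equation}

For the second system, the Cauchy--Binet formula gives
\[
\cW_a[\psi](y)=y^{-a(a-1)/2}\sum_{0\le r_1<\dots<r_a}\frac{\det[\delta_j^{r_i}]_{i,j=1}^a}{\Delta_a(\delta_1,\dots,\delta_a)}\ \Delta_a(r_1,\dots,r_a)\prod_{i=1}^a\frac{y^{r_i+\kappa}}{r_i!\,(r_i+\kappa)!}.
\]
The quotient of determinants is a Schur polynomial in $\delta_1,\dots,\delta_a\ge0$. It is non-negative, and it equals one for $r_i=i-1$. So $\cW_a[\psi]>0$.

The ECT property is preserved by $y\mapsto-y$. Applying Theorem \ref{ThmBi} to the points $-y_l$ completes the proof.
\end{proof}

\begin{rem}\label{longer}
Suppose that the squared singular values of a matrix have a density proportional to $\Delta_N(x)\det[e_k(x_i)]$. Multiply it from the left by an independent standard complex Gaussian matrix with $N+\kappa$ rows. By \cite[Theorem 2.1]{KuSt}, the density keeps this form, with $e_k$ replaced by $y^\kappa\int_0^\infty x^{-\kappa-1}e^{-y/x}e_k(x)\,dx$. If each $\det[e_k(x_i)]_{i,k=1}^a$ has a strict, constant sign for ordered arguments, then \eqref{Wphi} shows that the new system is ECT. By Lemma \ref{LemGT} it has the same sign property again.

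We may start from $e_k=x^{k-1}w(x)$, for any positive density $w$ on $(0,\infty)$ with finite moments. Thus Theorem \ref{ThmBi} applies to the product of a bi-unitarily invariant matrix with an arbitrary potential and any number of independent Gaussian matrices.
\end{rem}

\section{Large-$N$ Limit at the Origin}\label{SecLimit}

The convergence of kernels in \cite{ACLS} holds away from the origin. To control the smallest point we also need a bound near the origin. Below, constants do not depend on $N$ or $y$.

\begin{lem}\label{LemBound}
In each of the three regimes, $\epsilon_NK_N(\epsilon_Ny,\epsilon_Ny)\le Cy^{-1/2}$ for $0<y\le1$ and all large $N$.
\end{lem}

\begin{proof}
We use the double contour integral of \cite[Theorem 1.3]{ACLS}, in the variables of \cite[Section 4.3]{ACLS}:
\[
K_N(\epsilon_Ny,\epsilon_Ny)=\frac2\mu\oint\frac{dv}{2\pi i}\oint\frac{du}{2\pi i}\ \frac{B(z_1,z_2)}{u-v}\,\frac{F(u)}{F(v)} .
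\]
Here $z_1=2\sqrt{(\lambda-v)\epsilon_Ny/\mu}$, $z_2=2\sqrt{(\lambda-u)\epsilon_Ny/\mu}$, and
\[
B(z_1,z_2)=\Big(\frac{z_2}{z_1}\Big)^\kappa I_\kappa(z_1)K_\kappa(z_2),\qquad
F(u)=\Big(1-\frac1u\Big)^{N-n}u^{m-n-\nu}\,\frac{\prod_{l=1}^n(u-\pi_l)}{\prod_{j=1}^m(u-\theta_j)} .
\]
The $u$-contour encircles $0$ and the $\theta_j$, and avoids the cut $[\lambda,\infty)$. The $v$-contour encircles $1$, the $\pi_l$ and the $u$-contour. Note that $\lambda\ge1$, and that $\theta_j<1$ because $\alpha q_j>\delta_N$.

Fix $\rho\ge2$ with $|\pi_l|,|\theta_j|\le\rho N/2$. Let $v$ run over $|v|=2\rho N$. Let $u$ run over the boundary of the disc $|u|\le\rho N$ with the sector $|\arg(u-1)|<\pi/4$ removed. This contour meets the cut at most in $u=1$, where the integrand tends to zero.

On the two circles, $|F|$ is bounded above and below by multiples of $N^{-\nu}$. On the segments $u=1+te^{\pm i\pi/4}$ we have $|1-1/u|^2\le1-1/|u|$ and $|u-\theta_j|\ge|u-1|$. Hence on these segments
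\[
|F(u)|\le CN^{n}|u|^{-n-\nu}\exp\Big[-\frac{N-n-m}{2|u|}\Big]\le C'N^{-\nu}.
\]
So $F(u)/F(v)$ is bounded on the contours.

We claim that $|B|\le C/|z_2|$. In regimes (I) and (II) we have $\lambda=O(N)$ and $\epsilon_N/\mu=O(1/N)$, so $z_1$ and $z_2$ are bounded. The claim follows because $z^{-\kappa}I_\kappa(z)$ is entire, and $z^\kappa K_\kappa(z)$ has at most a logarithmic singularity at $0$. In regime (III) we have $\lambda/N\to\infty$. Then, uniformly on the contours, $z_1/z_2\to1$, $\arg z_i\to0$ and $z_1-z_2=O(1)$. For $|z_2|\le1$ the previous argument applies. For $|z_2|\ge1$ we use $|I_\kappa(z)|\le C|z|^{-1/2}e^{\Re z}$ and $|K_\kappa(z)|\le C|z|^{-1/2}e^{-\Re z}$.

Since $\oint|dv|/|u-v|$ is bounded, we obtain
\[
\epsilon_NK_N(\epsilon_Ny,\epsilon_Ny)\le C\Big(\frac{\epsilon_N}{\mu y}\Big)^{1/2}\oint\frac{|du|}{|\lambda-u|^{1/2}} .
\]
On the $u$-contour, $|\lambda-u|\ge2^{-1/2}\max(|u-1|,\lambda-1)$. So the last integral is always $O(\sqrt N)$, which suffices in regimes (I) and (II). In regime (III) it is $O(N\sqrt\mu)$, which suffices because $\epsilon_N=1/(4N^2)$.
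\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmHard}]
Let $p_N(r,s)$ be the probability that no squared singular value of $GX$ lies in $(\epsilon_Nr,\epsilon_Ns]$. By Theorem \ref{ThmGX},
\[
\mathbb P\big(\cL(1,1)>\epsilon_Ns\big)=p_N(0,s).
\]
For $0<r<s$, the uniform convergence of the kernels on $[r,s]^2$ and Hadamard's inequality give $p_N(r,s)\to\det(1-\mathbb K)_{L^2(r,s)}$. For $r\le\min(1,s)$ and large $N$, Lemma \ref{LemBound} gives
\[
0\le p_N(r,s)-p_N(0,s)\le\int_0^r\epsilon_NK_N(\epsilon_Ny,\epsilon_Ny)\,dy\le2C\sqrt r .
\]
Letting first $N\to\infty$ and then $r\downarrow0$ proves the theorem.
\end{proof}

\end{document}
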